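\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fs}{\mathfrak s}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

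\begin{document}

\title[Sharp estimates of the vector square function]{Sharp $A_p$-$A_\infty$ estimates of the non-homogeneous vector square function, with the optimal dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a mixed $A_p$-$A_\infty$ estimate for the square function with two $d\times d$ matrix weights, for all atomic filtrations and all $1<p<\infty$, with the constant $C_p\,d^{\max\{1/2,\,2/(p+2)\}}$. The power of $d$ and the powers of the characteristics are optimal. In particular, for $p>2$ the sharp exponent of $[W]_{\bA_p}$ is $\frac12+\frac1{p(p-1)}$, which is larger than the scalar one.
\end{abstract}

\maketitle

\section*{Notation}

\begin{description}
\item[$|\cdot|$] Euclidean norm in $\F^d$ ($\F=\R$ or $\mathbb C$), operator norm of a matrix, or measure of a set; $\|\cdot\|_p$ is the norm in $L^p$;
\item[$\la f\ra_I$] average of $f$ over $I$; we put $\bE_If=\la f\ra_I\1_I$;
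\item[$\ch I$, $\hat I$] children and parent of an atom $I$; $\ch_\cF I$ denotes the maximal atoms of a family $\cF$ that lie strictly inside $I$;
\item[$\Delta_I$] martingale difference, $\Delta_I=\sum_{I'\in\ch I}\bE_{I'}-\bE_I$.
\end{description}
The constants implied by $\lesssim$ depend only on $p$, unless a subscript says otherwise. They never depend on $d$.

\section{Introduction and main results}

In this paper we find the best possible $L^p$ bound for the square function with matrix weights, in terms of the characteristics of the weights and of their size $d$.

Hyt\"onen, Petermichl and Volberg \cite{HPV} obtained the sharp $L^2$ bound for the dyadic filtration of the line. Treil \cite{T} proved for every atomic filtration that
\begin{equation}\label{e:treil}
\|S^V(U^{1/2}f)\|_2\le C(d)\,[U,V]_{\bA_2}^{1/2}[U]_{\bA_\infty}^{1/2}\|f\|_2 ,
\end{equation}
with an unspecified $C(d)$. Isralowitz \cite{I} extended the dyadic result to $L^p$. In the one weight case his bound is $C(p,d)[W]_{\bA_p}^{\alpha(p)}$, where
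\[
\alpha(p)=\frac1{p-1}+\Bigl(\frac12-\frac1p\Bigr)_+ .
\]
Chen, Jiao, Quan and Wu \cite{CJQW} recently proved this one weight bound for general filtrations. For $p\le 2$ the exponent $\alpha(p)$ is attained by scalar weights. For $p>2$ it exceeds the sharp scalar exponent $\max\{\frac12,\frac1{p-1}\}$ of \cite{CMP}. Its optimality is left as an open problem in \cite{CJQW}, where it is expected that $\alpha(p)$ can be lowered.

We show that it cannot be lowered, even for $2\times2$ weights and the dyadic filtration. We also prove the mixed two weight estimate for all $p$ and all atomic filtrations, and determine the order of growth of its best constant in $d$. In \eqref{e:treil} this order is $\sqrt d$.

In the papers above one stops as soon as a matrix average becomes large in one direction, and then restarts in all directions. This wastes powers of $d$. We correct only the offending direction, and use a potential to count the corrections.

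\subsection{Setup}

\subsubsection{Filtrations}
We work in the setting of \cite{T}. A $\sigma$-finite measure space is given, with a sequence $\cD_n$, $n\in\mathbb Z$, of countable partitions into sets of finite positive measure, each refining the previous one. The elements of $\cD=\bigcup_n\cD_n$ are called \emph{atoms}. An atom remembers its generation, and inclusions of atoms respect generations. A family $\cF\subset\cD$ is \emph{$\varepsilon$-sparse} if $\sum_{I'\in\ch_\cF I}|I'|\le\varepsilon|I|$ for all $I\in\cF$.

\subsubsection{Weights}
A matrix weight is a function with values in the positive semidefinite $d\times d$ matrices that is integrable on every atom. We put $\|f\|_{L^p(W)}=\|W^{1/p}f\|_p$ and
\[
[U,V]_{\bA_p}=\sup_{I\in\cD}\bigl\|V^{1/p}\bE_IU^{1/p'}\bigr\|_{L^p\to L^p}^p,\qquad
[W]_{\bA_p}=[W^{-p'/p},W]_{\bA_p}.
\]
Thus $[W]_{\bA_p}=\sup_I\|\bE_I\|^p_{L^p(W)\to L^p(W)}$. For $d=1$ this is the classical characteristic. In general it is equivalent to the other usual ones, with constants depending on $p$ and $d$. For $p=2$ we get exactly the characteristic $\sup_I|\la V\ra_I^{1/2}\la U\ra_I^{1/2}|^2$ of \cite{T}.

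For a scalar weight $w$ let $\cM_Iw=\sup_{I'\subset I}\la w\ra_{I'}\1_{I'}$. Let $[w]_{A_\infty}$ be the least $C\ge1$ such that $\la\cM_Iw\ra_I\le C\la w\ra_I$ for all atoms $I$. Define
\[
[V]_{\bA_{p,\infty}}=\sup_{e\in\F^d}\bigl[\,|V^{1/p}e|^p\,\bigr]_{A_\infty}.
\]
For $p=2$ this is the quantity $[V]_{\bA_\infty}$ in \eqref{e:treil}.

\subsubsection{Square functions}
We put
\[
S^V_pf(x)=\Bigl(\sum_{I\in\cD}|V(x)^{1/p}\Delta_If(x)|^2\Bigr)^{1/2},
\]
so that $S^V=S^V_2$. By $\|S^W_p\|$ we mean the norm from $L^p(W)$ to $L^p$.

\subsection{Main results}
Let
\[
\kappa(p)=\max\Bigl\{\frac12,\frac2{p+2}\Bigr\}.
\]

\begin{thm}\label{t:upper}
For every atomic filtration, $1<p<\infty$, and $d\times d$ matrix weights $U$, $V$,
\[
\|S_p^V(U^{1/p'}f)\|_p\lesssim d^{\kappa(p)}\,[U,V]_{\bA_p}^{1/p}\,[U]_{\bA_{p',\infty}}^{1/p}\,[V]_{\bA_{p,\infty}}^{(1/2-1/p)_+}\,\|f\|_p .
\]
For $p\le2$ no $A_\infty$ condition on $V$ is needed.
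\end{thm}

\begin{cor}\label{c:one}
$\|S^W_p\|\lesssim d^{\kappa(p)}[W]_{\bA_p}^{\alpha(p)}$.
\end{cor}

To get the corollary, take $V=W$ and $U=W^{-p'/p}$. Testing $\bE_I$ on scalar multiples of $e$, and using duality, we see that $|W^{1/p}e|^p$ and $|W^{-1/p}e|^{p'}$ have scalar $A_p$ and $A_{p'}$ characteristics at most $[W]_{\bA_p}$ and $[W]_{\bA_p}^{p'-1}$. It remains to note that $[w]_{A_\infty}\le4[w]_{A_q}$. This follows from $\la w\ra_I\le[w]_{A_q}\la w^{1/2}\ra_I^2$ and Doob's $L^2$ inequality.

\begin{thm}\label{t:lower}
Let $1<p<\infty$.

\textup{(a)} For every $d\ge2$ and $Q\ge Q_0(p,d)$ there are a finite filtered probability space and a $d\times d$ weight $W$ such that
\[
[W]_{\bA_p}\lesssim Q,\qquad \|S_p^W\|\gtrsim d^{\kappa(p)}Q^{\alpha(p)}.
\]

\textup{(b)} Let $Q\ge Q_0(p)$, $2\le M\le Q$ and $2\le N\le Q^{p'-1}$. For the dyadic filtration of $\R$ there is a $2\times2$ weight $W$ such that
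\begin{gather*}
[W]_{\bA_p}\lesssim Q,\qquad [W]_{\bA_{p,\infty}}\lesssim M,\qquad [W^{-p'/p}]_{\bA_{p',\infty}}\lesssim N,\\
\|S^W_p\|\gtrsim Q^{1/p}N^{1/p}M^{(1/2-1/p)_+}.
\end{gather*}
The bound $[W]_{\bA_p}\lesssim Q$ holds even with the supremum over all intervals.
\end{thm}

By (a), the best constants in Theorem \ref{t:upper} and Corollary \ref{c:one} are comparable to $d^{\kappa(p)}$. For $p\ne2$ this refers, of course, to the above normalization of the characteristics. By (b), the dependence on the three characteristics is optimal throughout their natural range. The choice $M=Q$, $N=Q^{p'-1}$ shows that $\alpha(p)$ is the sharp exponent for the dyadic square function.

In (a) the filtration is not dyadic and $Q$ is large compared with $d$. We do not determine the exact growth in $d$ for fixed $Q$, but for $p=2$ almost all of it is already present for dyadic weights with bounded characteristic.

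\begin{prop}\label{p:bounded}
For $0<s<1$ and every $d$ there is a $d\times d$ weight on $[0,1)$ such that, for the dyadic filtration, $[W]_{\bA_2}\lesssim_s1$ and $\|S^W\|\gtrsim_s d^{s/2}$.
\end{prop}

Averaging over signs gives the same lower bound for some martingale transform. The lower bounds of Gillespie, Pott, Treil and Volberg \cite{GPTV} for martingale transforms are logarithmic in $d$.

We use several known ideas. The convex sets $K_I$ below are in the spirit of \cite{NPTV}. The potential in Lemma \ref{l:barrier} is a weighted form of the barrier of Batson, Spielman and Srivastava \cite{BSS}. The mechanism that makes many generations contribute in Theorem \ref{t:lower} was discovered for the Hilbert transform by Domelevo, Petermichl, Treil and Volberg \cite{DPTV}, and was extended to $p\neq2$ in \cite{JQWX}. Weights made of a diagonal and a unipotent factor over a Cantor set, as ours are, were used for singular integrals by Bu, Yang and Yuan \cite{BYY}.

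\section{Proof of the upper estimate}

\subsection{Reductions and three lemmas}
By monotone convergence it suffices to consider the tree $\cT$ formed by an atom $I_0$ and finitely many generations of its descendants. In this section all atoms belong to $\cT$, and we abbreviate $g_I=\la g\ra_I$.

A \emph{corona} with top $J$ is a family $\cC$ of atoms inside $J$ that contains $J$ and contains the parent of each of its other members. Its boundary $\partial\cC$ consists of the children of members of $\cC$ that are not in $\cC$; these are pairwise disjoint. A family $\cF\ni I_0$ splits $\cT$ into coronas $\cC_J$, $J\in\cF$, with $\partial\cC_J=\ch_\cF J$. Given a matrix function $A$ and a vector function $F$, put
\[
\xi_I=F_I-F_{\hat I},\qquad S^2=\sum_{I\ne I_0}|A\xi_I|^2\1_I,\qquad
S_\cC^2=\sum_{I\in\cC\cup\partial\cC,\ I\neq J}|A\xi_I|^2\1_I .
\]
Then $S^2=\sum_{J\in\cF}S_{\cC_J}^2$.

The first lemma replaces the reverse H\"older inequality, which is not available here.

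\begin{lm}\label{l:corona}
Let $1<q<\infty$, $N\ge1$ and $0\le h\in L^1(I_0)$. There are a family $\cF\ni I_0$ and bounded functions $\lambda^J\ge1$ on $J$, $J\in\cF$, with the following properties, where $h^J=h/\lambda^J$ and $t_J=4\la h^J\ra_J$.
\begin{enumerate}
\item[(i)] $\la h^J\ra_I\le t_J$ for $I\in\cC_J$.
\item[(ii)] $\la w\,(\lambda^J)^{q'/q}\ra_I\lesssim\la w\ra_I$ for $I\in\cC_J\cup\partial\cC_J$ and every $w$ with $[w]_{A_\infty}\le N$.
\item[(iii)] $\sum_{J\in\cF}t_J|J|\lesssim_qN\int h$.
\end{enumerate}
\end{lm}

The second lemma dominates the matrix square function by few rank one pieces.

\begin{lm}\label{l:barrier}
Let $\cC$ be a corona with top $J$, and let $h\ge0$ satisfy $h_I\le1$ for $I\in\cC$. Suppose that $F$ vanishes where $h$ does, and that $R=FF^*/h$ (with $0/0=0$) is integrable on $J$. For every $\theta\ge1$ there are finite sets $Z_I\subset\F^d$, $I\in\cC\setminus\{J\}$, such that
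\[
\zeta\zeta^*\le2R_I\quad(\zeta\in Z_I),\qquad \sum_I\#Z_I\,|I|\le(2d/\theta+4)|J|,
\]
and for every $I\in\cC$
\begin{equation}\label{e:dom}
F_IF_I^*+\sum_{I\subset I'\subsetneq J}\xi_{I'}\xi_{I'}^*\le32\Bigl(\theta R_J+\sum_{I\subset I'\subsetneq J}\ \sum_{\zeta\in Z_{I'}}\zeta\zeta^*\Bigr).
\end{equation}
\end{lm}

The third lemma is a Burkholder--Davis--Gundy type inequality with no assumption on the weight. For vector functions write $(u,v)_I=\la(u,v)\ra_I$ and $\|u\|_I^2=(u,u)_I$.

\begin{lm}\label{l:bdg}
Let $A\in L^2(I_0)$, $F\in L^1(I_0)$, and
\[
m_I=\sup\bigl\{\la|(F,\eta)|\ra_I:\ \eta=\la A^*u\ra_I,\ \|u\|_I\le1\bigr\}.
\]
Then $\int S^2\le Cd\int\sup_Im_I^2\1_I$ with an absolute constant $C$.
\end{lm}

We first deduce Theorem \ref{t:upper}. Normalize $[U,V]_{\bA_p}=1$, and put
\[
A=V^{1/p},\quad B=U^{1/p'},\quad F=Bf,\quad N=[U]_{\bA_{p',\infty}},\quad \sigma_I(\eta)=\la|B\eta|^{p'}\ra_I^{1/p'}.
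\]
The set $K_I=\{\la Bg\ra_I:\la|g|^p\ra_I\le1\}$ is compact, convex and balanced, and its support function is $\sigma_I$. So $\zeta\in K_I$ if and only if $|(\zeta,\eta)|\le\sigma_I(\eta)$ for all $\eta$. The $\bA_p$ condition says that
\begin{equation}\label{e:Ap}
\la|A\zeta|^p\ra_I\le1\qquad\text{for }\zeta\in K_I .
\end{equation}

\subsection{The case $p\le2$}
Apply Lemma \ref{l:corona} with $q=p$ and $h=|f|^p$. Since $S^p\le\sum_JS_{\cC_J}^p$, by (iii) it suffices to prove that
\begin{equation}\label{e:local}
\int S_{\cC_J}^p\lesssim d^{2p/(p+2)}\,t_J|J|.
\end{equation}
If $t_J=0$, then $f=0$ on $J$. Otherwise rescale $f$ so that $t_J=1$. Let $R=FF^*/h^J$. Then
\[
(R\eta,\eta)\le|B\eta|^2(\lambda^J)^{2/p}(h^J)^{(2-p)/p}.
\]
H\"older's inequality with exponents $p'/2$ and $p/(2-p)$, together with (i) and (ii), gives $(R_I\eta,\eta)\lesssim\sigma_I(\eta)^2$ for $I\in\cC_J$. By \eqref{e:Ap},
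\begin{equation}\label{e:zeta}
\la|A\zeta|^p\ra_I\lesssim1\qquad\text{if }I\in\cC_J\text{ and }\zeta\zeta^*\le2R_I.
\end{equation}
For $I\in\partial\cC_J$, H\"older's inequality and (ii) give $|(F_I,\eta)|\lesssim\la h^J\ra_I^{1/p}\sigma_I(\eta)$. Hence $\la|AF_I|^p\ra_I\lesssim\la h^J\ra_I$.

Apply Lemma \ref{l:barrier} with $h^J$ in place of $h$. Use \eqref{e:dom} for the smallest atom of $\cC_J$ containing a given point, and the bound $|A\xi_I|\le|AF_I|+|AF_{\hat I}|$ for $I\in\partial\cC_J$. Since $p\le2$, we get on $J$
\[
S_{\cC_J}^p\lesssim\bigl(\theta\tr AR_JA\bigr)^{p/2}+\sum_I\sum_{\zeta\in Z_I}|A\zeta|^p\1_I+\sum_{I\in\partial\cC_J}|AF_I|^p\1_I .
\]
By the Khintchine--Kahane inequality, $(\tr AR_JA)^{p/2}\lesssim\E|AR_J^{1/2}\epsilon|^p$, where $\epsilon$ is uniformly distributed on $\{\pm1\}^d$. Thus \eqref{e:zeta}, applied to $\zeta=d^{-1/2}R_J^{1/2}\epsilon$ and to $\zeta\in Z_I$, yields
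\[
\int S^p_{\cC_J}\lesssim\bigl((\theta d)^{p/2}+d/\theta+1\bigr)|J|.
\]
The choice $\theta=d^{(2-p)/(2+p)}$ proves \eqref{e:local}. \qed

\subsection{The case $p>2$}
Lemma \ref{l:corona} contains a dimension free maximal inequality. Given $g\in L^q(I_0)$ and $N\ge 1$, apply it to $h=|g|^q$, and put $\mu_I^g=Ct_J^{1/q}$ for $I\in\cC_J$. By H\"older's inequality and (i)--(iii), for all $w$ with $[w]_{A_\infty}\le N$,
\begin{equation}\label{e:max}
\la|g|w^{1/q'}\ra_I\le\mu^g_I\la w\ra_I^{1/q'},\qquad \bigl\|\sup_I\mu_I^g\1_I\bigr\|_q\lesssim_qN^{1/q}\|g\|_q .
\end{equation}

Let $r=(p/2)'$, $g\ge0$ and $\|g\|_r=1$. We use \eqref{e:max} for $f$ with $q=p$, and for $g$ with $q=r$ and $M=[V]_{\bA_{p,\infty}}$ in place of $N$. Consider the numbers $m_I$ of Lemma \ref{l:bdg} for the matrix function $g^{1/2}A$. Let $\eta=\la g^{1/2}Au\ra_I$ with $\|u\|_I\le1$. For $\zeta\in K_I$, by \eqref{e:max} with $w=|A\zeta|^p$ and by \eqref{e:Ap},
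\[
|(\zeta,\eta)|^2\le\la g|A\zeta|^2\ra_I\le\mu_I^g .
\]
So $\sigma_I(\eta)^2\le\mu^g_I$. Also $\la|(F,\eta)|\ra_I\le\la|f|\,|B\eta|\ra_I\le\mu_I^f\sigma_I(\eta)$. Therefore $m_I^2\le(\mu_I^f)^2\mu_I^g$, and Lemma \ref{l:bdg} gives
\[
\int S^2g\lesssim d\,N^{2/p}M^{1-2/p}\|f\|_p^2 .
\]
Taking the supremum over $g$ finishes the proof of Theorem \ref{t:upper}. \qed

\subsection{Proof of Lemma \ref{l:corona}}
Put $a=(q-1)/(10N)$. For a family $\cG$ of atoms strictly inside $J$ let $k_\cG=\sum_{I\in\cG}\1_I$. Call $\cG$ \emph{admissible for $J$} if $\cG\cup\{J\}$ is $\frac14$-sparse. For every $J$ choose an admissible $\cG_J$ such that
\begin{equation}\label{e:min}
\int_Jhe^{-ak_{\cG_J}}\le2\int_Jhe^{-ak_\cG}\qquad\text{for all admissible }\cG.
\end{equation}
This is possible because $\cT$ has finite depth. Put $\lambda^J=e^{ak_{\cG_J}}$.

Construct $\cF$ starting from $I_0$: let $\ch_\cF J$ consist of the maximal atoms $I\subsetneq J$ such that $I\in\cG_J$ or $\la h^J\ra_I>t_J$. Then (i) holds, and $\cF$ is $\frac12$-sparse.

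Consequently the even generations of $\cF$ below $J$ form an admissible family. Let $k_J(x)$ be the number of atoms of $\cF$ that contain $x$ and lie strictly inside $J$. By \eqref{e:min}, $t_J|J|\le8\int_Jhe^{-a\lfloor k_J/2\rfloor}$. For fixed $x$, the numbers $k_J(x)$ with $x\in J\in\cF$ are distinct. Summing over $J$ we get $\sum_J t_J|J|\le16(1-e^{-a})^{-1}\int h$, which gives (iii).

To prove (ii), fix $I\in\cC_J\cup\partial\cC_J$. No atom of $\cG_J$ strictly contains $I$. So for $j\geq1$ the set $I\cap\{k_{\cG_J}\ge j\}$ is a union of atoms of the $j$th generation of $\cG_J$. Let $\omega_j$ be the integral of $w$ over this set. For $I'\in\cG_J$, sparseness gives
\[
\sum_{I''\in\cG_J,\ I''\subset I'}\int_{I''}w\le\frac43\int_{I'}\cM_{I'}w\le\frac43N\int_{I'}w .
\]
Hence $\sum_{i\ge j}\omega_i\le\frac43N\omega_j$. Since the $\omega_j$ decrease, $\omega_{j+\lceil3N\rceil}\le\omega_j/2$, and so $\omega_j\le2^{1-j/(4N)}\int_Iw$. With $b=aq'/q=1/(10N)$ we conclude that
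\[
\int_Iwe^{bk_{\cG_J}}\le\int_Iw+b\sum_{j\ge1}e^{bj}\omega_j\lesssim\int_Iw . \qed
\]

\subsection{Proof of Lemma \ref{l:barrier}}
Almost all values of $F$ on $J$ lie in the range of $R_J$, so we may assume that $R_J$ is invertible. By the Cauchy--Schwarz inequality $F_IF_I^*\le h_IR_I$. Thus for $I\in\cC$ the matrix $\Sigma_I=2R_I-F_IF_I^*$ satisfies
\[
F_IF_I^*\le\Sigma_I\le2R_I.
\]
Write $|v|_X^2=(X^{-1}v,v)$. We construct positive definite matrices $X_I$, $I\in\cC$, with $\Sigma_I\le4X_I$, and follow the potential $\Phi_I=\tr\Sigma_IX_I^{-1}$. Start with $X_J=\theta R_J$, so that $\Phi_J\le2d/\theta$.

Let $I\in\cC$, and suppose that $X=X_{\hat I}$ is defined. Diagonalize $X^{-1/2}\Sigma_IX^{-1/2}=\sum_i\mu_ie_ie_i^*$ in an orthonormal basis, and put
\[
Z_I=\{\mu_i^{1/2}X^{1/2}e_i:\mu_i>2\},\qquad X'=X+\sum_{\zeta\in Z_I}\zeta\zeta^* .
\]
Then $\zeta\zeta^*\le\Sigma_I$ for $\zeta\in Z_I$, and $\Sigma_I\le2X'$. Since $\mu/(1+\mu)\le\mu-1$ for $\mu>2$,
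\[
\tr\Sigma_I(X')^{-1}\le\tr\Sigma_IX^{-1}-\#Z_I .
\]
We have $|F_{\hat I}|_{X'}\le|F_{\hat I}|_X\le2$ and $|F_I|_{X'}\le\sqrt2$, so $|\xi_I|_{X'}<4$. Therefore
\[
X_I:=X'-\tfrac1{32}\xi_I\xi_I^*\ge\tfrac12X',
\]
and $\Sigma_I\le4X_I$, as required. By the formula for the inverse of a rank one perturbation,
\[
\Phi_I-\tr\Sigma_I(X')^{-1}=\frac{\bigl(\Sigma_I(X')^{-1}\xi_I,(X')^{-1}\xi_I\bigr)}{32-|\xi_I|^2_{X'}}\le|\xi_I|_{X'}^2\le|\xi_I|_X^2 .
\]
Combining these estimates, we get $\Phi_I+\#Z_I\le\Psi_I$, where
\[
\Psi_I:=\tr\Sigma_IX^{-1}+|\xi_I|_X^2=2\tr R_IX^{-1}-2\operatorname{Re}(X^{-1}F_I,F_{\hat I})+|F_{\hat I}|_X^2 .
\]
The last expression is defined for all children $I$ of $\hat I$, and its average over them is $\Phi_{\hat I}$. For $I\in\partial\cC$ we have
\[
2|F_I|_X|F_{\hat I}|_X\le4\bigl(h_I\tr R_IX^{-1}\bigr)^{1/2}\le\tr R_IX^{-1}+4h_I,
\]
so $\Psi_I\ge-4h_I$. Summing over the corona,
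\[
\sum_I\#Z_I\,|I|\le\Phi_J|J|+4\sum_{I\in\partial\cC}h_I|I|\le(2d/\theta+4)|J| .
\]
Finally, $X_I+\frac1{32}\sum_{I\subset I'\subsetneq J}\xi_{I'}\xi_{I'}^*$ equals the expression in parentheses in \eqref{e:dom}, and $F_IF_I^*\le4X_I$. This proves \eqref{e:dom}. \qed

\subsection{Proof of Lemma \ref{l:bdg}}
Note that $\|AF_I\|_I\le m_I$. It suffices to prove that if $m_I\le1$ on a corona $\cC$ with top $J_0$, then
\begin{equation}\label{e:bdgloc}
\int S_\cC^2\lesssim d|J_0|+\sum_{I\in\partial\cC}m_I^2|I| .
\end{equation}
Indeed, put $\bar m_I=m_I+\varepsilon$, and let $\ch_\cF J$ consist of the maximal $I\subset J$ with $\bar m_I>2\bar m_J$. Apply \eqref{e:bdgloc} to $\cC_J$ and $F/(2\bar m_J)$. Then sum over $J$, using $\sum_{J\in\cF}\bar m_J^2\1_J\le\frac43\sup_I\bar m_I^2\1_I$, and let $\varepsilon\to0$.

\subsubsection{Lists}
A \emph{list} on $I$ is a finite collection of pairs $(u_i,\eta_i)$, with $u_i\in L^2(I;\F^d)$ and $\eta_i\in\F^d$, such that
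\[
A(x)v=\sum_i(v,\eta_i)u_i(x)\qquad\text{for all }v\in\F^d\text{ and a.e. }x\in I .
\]
A list restricts to smaller atoms. Let $\psi(z)=\sqrt{1+|z|^2}-1$, and put
\begin{gather*}
s_i=\la|(F,\eta_i)|\ra_I,\qquad z_i(I)=(F_I,\eta_i),\qquad \gamma=\max_{\|u\|_I\le1}\sum_i|(u_i,u)_I|^2,\\
\Phi=\sum_i\bigl(\|u_i\|_I^2+2s_i-\psi(z_i(I))\bigr).
\end{gather*}
Since $0\le\psi(z_i)\le s_i$, we have $2s_i-\psi(z_i)\in[s_i,2s_i]$ and $\Phi\ge\gamma$. Also $\|\sum c_iu_i\|_I^2\le\gamma\sum|c_i|^2$. Call the list \emph{reduced} if $\gamma\le4$ and all $s_i\le4$.

Let $I\in\cC$ and $\|u\|_I=1$. Replace every $u_i$ by $u_i-(u_i,u)_Iu$, and append the pair $(u,\la A^*u\ra_I)$. The result is again a list. Since $m_I\le1$, this \emph{exchange} changes $\Phi$ by at most $3-\sum_i|(u_i,u)_I|^2$. We use it in two ways.
\begin{itemize}
\item If $\gamma>4$, exchange with an extremal $u$. Then $\Phi$ drops by at least $\gamma-3\ge\gamma/4>1$.
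\item If $s_i>4$, exchange with $u=u_i/\|u_i\|_I$ (unless $u_i=0$ already), and delete the $i$th pair, whose function is now zero. Then $\Phi$ drops by at least $s_i-3>1$.
\end{itemize}
Giving priority to the first operation, we reach a reduced list in finitely many steps.

On $J_0$ take an orthonormal basis $u_i$ of $\{Av:v\in\F^d\}$, and $\eta_i=\la A^*u_i\ra_{J_0}$. This list is reduced, and $\Phi\le3d$. Every other atom $I\in\cC\cup\partial\cC$ inherits the list of its parent. Let $\gamma_I$ be the value of $\gamma$ for the inherited list. If $I\in\cC$ we reduce this list, and if $I\in\partial\cC$ we discard it and set $\Phi=0$. Let $\delta_I$ be the resulting drop of $\Phi$. In all cases
\begin{equation}\label{e:gamma}
\gamma_I\le4+4\delta_I .
\end{equation}

Let $\beta(z',z)=\psi(z')-\psi(z)-\nabla\psi(z)\cdot(z'-z)$. Then $\beta\ge0$, and $\beta(z',z)\gtrsim|z'-z|^2$ if $|z|,|z'|\le4$. For the inherited list put $D_I=\sum_i\beta(z_i(I),z_i(\hat I))$. The quantities $\|u_i\|_I^2$, $s_i$ and $z_i$ are averages. So the final value of $\Phi$ on $\hat I$ is the average of $\Phi_I+\delta_I+D_I$ over its children $I$, where $\Phi_I$ is the final value on $I$. Hence
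\begin{equation}\label{e:energy}
\sum_I(\delta_I+D_I)|I|\le3d|J_0| .
\end{equation}

\subsubsection{Stopping atoms}
Construct a family $\cE$ starting from $J_0$. For $J\in\cE\cap\cC$ consider the reduced list of $J$, and write $z=(z_i)_i\in\ell^2$. Let $\ch_\cE J$ consist of the maximal $I\subsetneq J$ such that
\[
\text{(a) }I\in\partial\cC,\quad\text{or (b) the list is not reduced on }I,\quad\text{or (c) }|z(I)-z(J)|>1 .
\]
The list does not change between $J$ and these atoms. We claim that
\begin{equation}\label{e:count}
\sum_{J\in\cE}|J|\lesssim d|J_0| .
\end{equation}
The atoms of type (a) are disjoint. The other atoms of type (b) have $\delta_I\ge1$, so \eqref{e:energy} applies to them. The remaining atoms satisfy $\sum_i\beta(z_i(I),z_i(J))\gtrsim1$. Let $z^*$ be the martingale $z$ stopped at $\ch_\cE J$. Then
\[
\int_J\sum_i\beta(z_i^*,z_i(J))=\int_J\sum_i\bigl(\psi(z_i^*)-\psi(z_i(J))\bigr)=\sum_{I'}D_{I'}|I'| ,
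\]
where $I'$ runs over the atoms strictly inside $J$ and not strictly inside any atom of $\ch_\cE J$. Summing over $J$ and using \eqref{e:energy}, we obtain \eqref{e:count}.

If $I\notin\cE$, the same list is reduced on $I$ and on $\hat I$, so
\[
\|A\xi_I\|_I^2\le4|z(I)-z(\hat I)|^2\lesssim D_I .
\]
If $I\in\ch_\cE J$, write $\xi_I=F_I-F_J-(F_{\hat I}-F_J)$. Since $|z(\hat I)-z(J)|\le1$,
\[
\|A\xi_I\|_I^2\lesssim m_I^2+\|AF_J\|_I^2+\gamma_I .
\]
Moreover, $\sum_{I\in\ch_\cE J}\|AF_J\|_I^2|I|\le\|AF_J\|_J^2|J|\le|J|$. Now \eqref{e:bdgloc} follows from \eqref{e:gamma}, \eqref{e:energy} and \eqref{e:count}. \qed

\section{Proof of sharpness}

\subsection{Blocks}
A \emph{block} is a finite probability space $\Omega$, with a filtration going from the trivial to the full $\sigma$-algebra, and functions $a,b\colon\Omega\to\R^{d-2}$, $t\colon\Omega\to\R$ such that:
\begin{itemize}
\item $(a,b)\equiv0$, $\E b=0$ and $\E t=0$;
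\item on every atom $J$ the operator $\varphi\mapsto\la K(\omega,\cdot)\varphi\ra_J$, where
\[
K(\omega,\omega')=t(\omega)-t(\omega')+(a(\omega),b(\omega')),
\]
has norm $\lesssim1$ in $L^p(J)$.
\end{itemize}
Denote by $\dd_n$ the martingale differences on $\Omega$, and put
\[
\fs=\Bigl(\sum_n|(a,\dd_nb)-\dd_nt|^2\Bigr)^{1/2}.
\]

\begin{lm}\label{l:block}
For every $d\ge2$ there is a block with $\E\fs\gtrsim d^{\kappa(p)}$.
\end{lm}

\begin{proof}
For bounded $d$ use the \emph{simple block}: $a=b=0$, and $t$ is a random sign. Then $\fs=1$. Now let $d$ be large. Below, $r_i$ are independent random signs, and unused coordinates of $a$ and $b$ are zero, as is $t$.

Let $p\ge2$. Take the largest even $k\le d-2$, reveal $r_1,\dots,r_k$ one at a time, and put $b=(r_i)_i$, $a=((-1)^ir_i)_i$. Then $\fs=\sqrt k$. On an atom of generation $n$,
\[
K(\omega,\omega')=\sum_{i\le n}(-1)^i+\sum_{i>n}(-1)^ir_i(\omega)r_i(\omega') .
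\]
The operator is bounded by the inequalities of Khintchine and Bessel.

Let $p<2$. Take the largest $k$ such that $km\le d-2$, where $m=\lceil k^{1/p-1/2}\rceil$. Then $k^{1/p}\gtrsim d^{2/(p+2)}$. Let $j_i$ be uniform on $\{1,\dots,m\}$, and let $\chi_i\in\{0,1\}$ satisfy $\bP(\chi_i=1)=1/k$, all variables being independent. For $i=1,\dots,k$ in turn, reveal first $(j_i,r_i)$ and then $\chi_i$. Let $\tau$ be the first $i$ with $\chi_i=1$, and $\tau=\infty$ if there is none. In $\R^{km}$ put
\[
a=k^{1/p}\1_{\{\tau<\infty\}}e_{\tau,j_\tau},\qquad b=\1_{\{\tau=\infty\}}\sum_{i=1}^kr_ie_{i,j_i}.
\]
On $\{\tau=i\}$, the step revealing $(j_i,r_i)$ has $\dd_nb=(1-1/k)^{k-i+1}r_ie_{i,j_i}$. So $\fs\ge k^{1/p}/4$ on $\{\tau<\infty\}$, an event of probability at least $1/2$.

It remains to bound the operator. If a value $\chi_i=1$ has been revealed on $J$, then $K=0$ there. Otherwise let $\la|\varphi|^p\ra_J\le1$ and $\zeta=\la b\varphi\ra_J$. Let $\zeta'$ consist of the coordinates $\zeta_{i,j}$ for which $j_i$ is not yet revealed. There is at most one $i$ with $j_i$ revealed and $\chi_i$ not revealed, and $|\zeta_{i,j_i}|\le1$. Hence
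\[
\la|(a,\zeta)|^p\ra_J\le1+m^{-1}\|\zeta'\|_{\ell^p}^p .
\]
For $\|\eta\|_{\ell^{p'}}\le1$, the inequalities of Khintchine and H\"older give
\[
\Bigl\|\sum_ir_i\eta_{i,j_i}\Bigr\|_{p'}\lesssim k^{1/2-1/p'}\Bigl(\sum_i\E|\eta_{i,j_i}|^{p'}\Bigr)^{1/p'}\le k^{1/p-1/2}m^{-1/p'}\le m^{1/p}.
\]
By duality $\|\zeta'\|_{\ell^p}\lesssim m^{1/p}$, which completes the proof.
\end{proof}

\subsection{The weight}
Fix a block, and a number $\beta\ge1$ that bounds $|a|$, $|b|$ and $|t|$. With respect to the splitting $\R^d=\R\oplus\R^{d-2}\oplus\R$, with projections $P_1,P_2,P_3$, put
\[
G=\begin{pmatrix}1&a^*&t\\0&\bI&-b\\0&0&1\end{pmatrix},\qquad\text{so that}\qquad
G^{-1}=\begin{pmatrix}1&-a^*&-t\\0&\bI&b\\0&0&1\end{pmatrix}.
\]
For $d=2$ the middle row and column are absent. The matrix $G(\omega)G(\omega')^{-1}$ is block upper triangular with identity diagonal. Its $(1,2)$ and $(2,3)$ entries are bounded by $2\beta$, and its $(1,3)$ entry is $K(\omega,\omega')$.

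Let $q=Q^{1/p}\ge2\beta^2$, and let $2\le M\le Q$ and $2\le N\le Q^{p'-1}$ be integers. Let $\delta\le1/4$ be a small negative power of $2$, depending only on $p$ and the block. Define $\lambda,\mu>1$ and the matrices $\Lambda$, $D$ by
\begin{gather*}
\delta\lambda^p=1-1/M,\qquad\delta\mu^{p'}=1-1/N,\\
\Lambda=\diag(\lambda,\bI,\mu^{-1}),\qquad D=\diag(\beta M^{-1/p},\bI,\beta N^{1/p'}/q).
\end{gather*}
Define random matrices $L_T$, and their filtrations, by induction. Let $L_0=D$. To get $L_T$, first run the block. Then, independently, \emph{exit} with probability $1-\delta$ or \emph{continue} with probability $\delta$. Put
\[
L_T=Y_TG,\qquad Y_T=\begin{cases}D&\text{if we exit},\\ L_{T-1}\Lambda&\text{if we continue},\end{cases}
\]
where $L_{T-1}$ is an independent copy, which is revealed afterwards. Finally, take $T=2(M+N)$, $L=L_T$ and $W=(L^*L)^{p/2}$. Thus $|W^{1/p}v|=|Lv|$.

\subsection{Estimate of the $\bA_p$ characteristic}
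Let $x_i=\|\,|Y_TP_i|\,\|_p$ and $y_i=\|\,|P_iY_T^{-1}|\,\|_{p'}$. We show by induction on $T$, with $Y_0=D$, that
\begin{equation}\label{e:xy}
x_1\le\beta,\quad x_2\le2,\quad x_3\le2\beta,\qquad y_1\le2q/\beta,\quad y_2\le q/\beta^2,\quad y_3\le q/\beta .
\end{equation}
This is clear for $T=0$. The bounds for $T-1$ imply
\begin{equation}\label{e:L}
\|\,|L_{T-1}|\,\|_p\le C_\beta,\qquad\|\,|L_{T-1}^{-1}|\,\|_{p'}\le C_\beta q ,
\end{equation}
with $C_\beta$ depending only on $\beta$. Hence $x_i\le|DP_i|+C_\beta\delta^{1/p}$ for $i=2,3$, and $y_i\le|P_iD^{-1}|+C_\beta\delta^{1/p'}q$ for $i=1,2$. For small $\delta$ this gives four of the bounds. Since $GP_1=P_1$ and $P_3G^{-1}=P_3$, the other two follow from
\[
x_1^p\le\frac{\beta^p}M+\Bigl(1-\frac1M\Bigr)\beta^p,\qquad
y_3^{p'}\le\frac{(q/\beta)^{p'}}N+\Bigl(1-\frac1N\Bigr)(q/\beta)^{p'} .
\]

Let $I$ be an atom of the first block. The operator $L\bE_IL^{-1}$ has kernel $YG(\omega)G(\omega')^{-1}(Y')^{-1}$, where $Y$, $Y'$ are the values of $Y_T$ at the two points. Since $Y_T$ is independent of the block, H\"older's inequality and \eqref{e:xy} give
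\[
\|L\bE_IL^{-1}\|_{L^p\to L^p}\lesssim\sum_ix_iy_i+2\beta(x_1y_2+x_2y_3)+x_1y_3\lesssim q .
\]
Multiplying $L$ on the right by a constant invertible matrix does not change this operator. So the same bound holds for the atoms of all later blocks. On the remaining atoms $L$ is constant. Therefore $[W]_{\bA_p}\lesssim Q$.

\subsection{Estimate of the square function}
Let $G_k$, $a_k$, $\fs_k$ refer to the $k$th block, and let $\nu$ be the number of the block after which we exit. For $1\le j\le T$ we have $\bP(\nu=j)=(1-\delta)\delta^{j-1}$, and
\[
L=DG_j\Lambda G_{j-1}\cdots\Lambda G_1\quad\text{on }\{\nu=j\}.
\]
Put $\phi_j=\delta^{-(j-1)/p}$. Let $F=\phi_jL^{-1}e_d$ on $\{\nu=j\}$, and $F=0$ if we never exit. Then $\|F\|^p_{L^p(W)}\le T$.

Since $\E G^{-1}e_d=e_d$, the martingale differences of $F$ during the $k$th block are
\[
\dd_nF=c_k\,(\Lambda G_{k-1}\cdots\Lambda G_1)^{-1}(-\dd_nt,\ \dd_nb,\ 0)^{\top},
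\]
where
\[
c_k=\frac{q(1-\delta)}{\beta N^{1/p'}}\sum_{j=k}^T(\delta\mu)^{j-k}\phi_j
=\frac{q(1-\delta)\phi_k}{\beta N^{1/p'}}\sum_{i=0}^{T-k}\Bigl(1-\frac1N\Bigr)^{i/p'} .
\]
Thus $\beta c_k\gtrsim qN^{1/p}\phi_k$ for $k\le T-N$. On $\{\nu=j\}$, $j\ge k$, the first coordinate of $L\,\dd_nF$ equals
\[
\beta c_kM^{-1/p}\lambda^{j-k}\Bigl[(a_k,\dd_nb)-\dd_nt+\sum_{i=k+1}^j\lambda^{k-i}(a_i,\dd_nb)\Bigr].
\]
The last sum is at most $2\beta^2/(\lambda-1)$ in absolute value, and $\lambda^p\ge1/(2\delta)$. So for small $\delta$ its $\ell^2$ norm over the steps $n$ of the block is at most $\frac12\E\fs$. Also, if $0\le j-k<M$, then
\[
\phi_k\lambda^{j-k}=\phi_j(1-1/M)^{(j-k)/p}\ge\phi_j/4.
\]
Consequently, on $\{\nu=j\}$ with $M\le j\le T-N$,
\[
S^W_pF\gtrsim qN^{1/p}M^{-1/p}\phi_j\cdot M^{-1/2}\sum_{k=j-M+1}^j\bigl(\fs_k-\tfrac12\E\fs\bigr)_+ .
\]
The conditional expectation of the sum, given $\nu=j$, is at least $\frac M2\E\fs$. There are at least $T/2$ such values of $j$, and $\bP(\nu=j)\phi_j^p=1-\delta$. By Jensen's inequality we conclude that
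\begin{equation}\label{e:low}
\|S_p^W\|\gtrsim Q^{1/p}N^{1/p}M^{1/2-1/p}\,\E\fs .
\end{equation}
Take $N=\lfloor Q^{p'-1}\rfloor$, with $M=\lfloor Q\rfloor$ if $p>2$ and $M=2$ if $p\le2$. With Lemma \ref{l:block} this proves Theorem \ref{t:lower}(a). \qed

\subsection{The dyadic example}
To prove (b), use the simple block with $d=2$. Then $\beta=1$, and $\delta$ depends only on $p$. We may assume that $M$, $N$ are integers, and that $M=2$ if $p\le2$.

Realize the construction on $[0,1)$, which is the first \emph{main interval}. The two halves of a main interval correspond to $t=\pm1$. Cut each half into $1/\delta$ equal intervals. The second of these is a main interval of the next generation, and the others are \emph{exit intervals}. After $T$ steps the remaining intervals are also declared to be exit intervals. Extend $L$ to $\R$ with period $1$, and $F$ by zero. The proof of \eqref{e:low} used only the differences inside the blocks, and these are dyadic differences. So \eqref{e:low} holds for the dyadic square function.

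\subsubsection{The $\bA_p$ condition on all intervals}
If $J\subset I$, then
\[
\|L\bE_JL^{-1}\|\le\frac{|I|}{|J|}\|L\bE_IL^{-1}\|.
\]
The last norm is $\lesssim q$ if $I$ is a main interval or a union of periods. Given $J$, let $I$ be the smallest such interval containing it. If $|J|\ge\delta^2|I|/4$, we are done.

Otherwise $J$ meets only exit intervals of two consecutive generations. Indeed, every main interval $I'$ begins and ends with an exit interval of length $\delta|I'|/2$, and $J$ is not contained in a main interval smaller than $I$. So for $x,y\in J$ we have $L(x)L(y)^{-1}=DHD^{-1}$, where $H$ is a product of boundedly many matrices $G^{\pm1}$ and $\Lambda^{\pm1}$. As $H$ is upper triangular and $|H|\lesssim1$, we get $|DHD^{-1}|\lesssim1+D_{11}/D_{22}\lesssim q$.

\subsubsection{The $A_\infty$ conditions}
Let $w=|Le|^p$, and let $I$ be a main interval. On $I$ we have $w=|L_{T'}v|^p$ for some $T'\geq1$ and a constant vector $v$. By \eqref{e:L}, $\la w\ra_I\lesssim|v|^p$. For at least one sign $t$ we have $|v_1+tv_2|\ge|v|$, and then $w=|DGv|^p\ge|v|^p/M$ on the corresponding exit intervals. Hence $\la w\ra_I\lesssim M\la w^{1/2}\ra_I^2$.

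Every dyadic interval is a union of periods, or lies in an exit interval, or lies in a main interval of comparable length. So for every dyadic $J$
\[
\cM_Jw\lesssim\la w\ra_J+M(\cM_Jw^{1/2})^2 ,
\]
and Doob's inequality gives $[w]_{A_\infty}\lesssim M$.

The same argument applies to $w=|W^{-1/p}e|^{p'}=|(L^*)^{-1}e|^{p'}$. Now $\la w\ra_I\lesssim q^{p'}|v|^{p'}$ by \eqref{e:L}, while $w\ge N^{-1}q^{p'}|v_2-tv_1|^{p'}$ on the exit intervals. Thus $[w]_{A_\infty}\lesssim N$, and Theorem \ref{t:lower}(b) is proved. \qed

\subsection{Proof of Proposition \ref{p:bounded}}
Let
\[
\Gamma=\Bigl(\int_{-\pi}^\pi e^{i(j-k)\theta}|\theta|^s\,\dd\theta\Bigr)_{j,k=1}^d .
\]
By Babenko's theorem \cite{B}, the Fourier projections onto intervals of frequencies are uniformly bounded in $L^2(|\theta|^s\dd\theta)$. So $|\Gamma^{1/2}P\Gamma^{-1/2}|\lesssim_s1$ for every coordinate projection $P$ onto an interval of indices.

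Let $r_j$ be the Rademacher functions, and put $W=\diag(r_j)\,\Gamma\diag(r_j)$. Let $I$ be a dyadic interval of generation $n\le d$. Up to conjugation by one diagonal matrix of signs,
\[
\la W\ra_I=\sum_PP\Gamma P,\qquad\la W^{-1}\ra_I=\sum_PP\Gamma^{-1}P,
\]
where $P$ runs over the projections onto $\{1,\dots,n\},\{n+1\},\dots,\{d\}$. Therefore
\[
|\la W\ra_I^{1/2}\la W^{-1}\ra_I^{1/2}|=\max_P|\Gamma^{1/2}P\Gamma^{-1/2}|\lesssim_s1 .
\]
On smaller intervals $W$ is constant. For $f=(r_1,\dots,r_d)$ we have $(S^Wf)^2=d\,\Gamma_{11}$, while
\[
\|f\|_{L^2(W)}^2=\int_{-\pi}^\pi\Bigl|\sum_{j=1}^de^{ij\theta}\Bigr|^2|\theta|^s\,\dd\theta\lesssim_sd^{1-s}. \qed
\]

\end{document}
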